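# BPS two-branes near walls of marginal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $M$-theory description of $N=2$ theories, BPS-saturated states are holomorphic two-branes ending on a five-brane. We determine when two-brane discs bind near a wall of marginal stability, allowing each disc to be taken several times. The crossings of their boundaries define a quiver. For an acyclic quiver and generic stability parameters, we prove that a bound two-brane exists if and only if the quiver has a stable representation. We construct embedded two-branes whose first Betti number equals the dimension of the quiver moduli space, and show that no larger value occurs. The disc and the cylinder of Henningson and Yi are the first two cases. Finally, we give an explicit family of five-branes in which arbitrarily complicated topologies occur on open sets of moduli.

## 1 Introduction

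The periods of the Seiberg–Witten curve $\Sigma$ give the central charge of a state in a four-dimensional $N=2$ theory [1], but they do not say whether the state exists. In Witten's $M$-theory construction [2], $\Sigma$ is a five-brane in a hyper-Kähler four-manifold $Q^4$. A BPS-saturated state is then a two-brane $D$ which ends on $\Sigma$ and is holomorphic in a complex structure orthogonal to that of $\Sigma$ [3,4,5]. Its existence is a non-linear boundary value problem.

Henningson and Yi [3,4] conjectured that discs give hypermultiplets and cylinders give vectormultiplets (see also Mikhailov [5]). They did not expect other topologies at generic moduli. They described a disc or a cylinder decaying into two discs whose boundaries meet once or twice, and suggested that mutual non-locality of the constituents might suffice for such a decay.

Much more is now expected. Denef's quiver quantum mechanics [6] describes bound states by stable quiver representations, and spectral networks predict arbitrarily high spins in $SU(3)$ Yang–Mills theory [7]. Networks and foliations have been compared with quiver moduli spaces in many examples [8,9]. These methods do not construct the two-branes.

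On the rigorous side, Joyce's connected sum theorems [10] (see also [11]) smooth unions of special Lagrangians in which every component has multiplicity one. Lin [12] glues two discs in a hyper-Kähler surface, again with multiplicity one, and studies the wall-crossing of virtual disc counts. Ekholm, Longhi, Park and Shende [13] prove a wall-crossing formula for skein-valued curve counts. Such counts do not provide embedded representatives, and their vanishing does not exclude a two-brane.

We solve the boundary value problem near a union of discs $D_i$ taken with multiplicities $d_i$, in the given hyper-Kähler metric and without any adiabatic limit. Draw an arrow $i\to j$ for each positive crossing of $\partial D_i$ with $\partial D_j$. Under the hypotheses of the theorem in section 4, a bound two-brane exists exactly when this quiver has a stable representation of dimension $d$. The largest value of its first Betti number is then
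$$g(d)=1-\sum_i d_i^2+\sum_{a:i\to j}d_id_j ,\tag{1}$$
and this value is attained by embedded two-branes.

The proof uses three known ideas. Quivers describe sheaves on reducible curves in symplectic surfaces [14]. Quiver data give matrices with simple poles, and hence spectral curves [15]. Hermitian determinantal representations characterize real-rooted curves [16,17]. The new steps are an exact gluing of such representations and a converse which extracts a quiver representation from arbitrary two-branes.

## 2 The $M$-theory configuration

Let $K$ and $\Omega$ be the Kähler form and the holomorphic two-form of a complex structure $J$ on $Q^4$. We normalize them so that $K$, ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$ form a hyper-Kähler triple. The complex structure $J_\theta$ with Kähler form ${\rm Re}(e^{-i\theta}\Omega)$ has the holomorphic two-form
$$\omega=K-i\,{\rm Im}(e^{-i\theta}\Omega).$$
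The five-brane is a smooth $J$-holomorphic curve $\Sigma_u$, depending real-analytically on moduli $u\in{\bf R}^m$. It is Lagrangian for each $J_\theta$, and $\omega$ is real on it.

By a *two-brane* of phase $\theta$ we mean a $J_\theta$-holomorphic map $(D,\partial D)\to(Q^4,\Sigma_u)$ from a compact bordered Riemann surface, non-constant on every component. We do not assume that it is connected, injective or immersed. Its central charge is $\int_D\Omega=e^{i\theta}{\rm Area}(D)$.

Suppose that at $u=0$ there are embedded two-brane discs $D_1,\dots,D_n$ of phase $0$, with boundaries $C_i$, such that

i) the interior of $D_i$ meets neither $\Sigma_0$ nor the other discs;

ii) the $C_i$ cross transversally on $\Sigma_0$, without triple points.

The quiver $\Gamma$ has vertices $1,\dots,n$, and an arrow $a:i\to j$ for each crossing which contributes $+1$ to $[C_i]\cdot[C_j]$.

Fix a regular neighbourhood $N_0$ of $\Delta=\bigcup D_i$. For small $u$, the classes $[D_i]$ form a basis of $H_2(N_0,N_0\cap\Sigma_u)$. Let $Z_i(u)$ be their central charges. A two-brane in $N_0$ has *multiplicities* $d$ if its class is $\sum d_i[D_i]$. We discard unused discs, so that all $d_i\ge1$, and put
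$$\theta_d(u)=\arg\sum_i d_iZ_i(u),\qquad \zeta_i(u)={\rm Im}\big(e^{-i\theta_d(u)}Z_i(u)\big).$$
Then $d\cdot\zeta(u)=0$. A vector $\eta$ with $d\cdot\eta=0$ is called *generic* if $e\cdot\eta\ne0$ for every integer vector $e\neq0,d$ with $0\le e_i\le d_i$. Generic vectors exist precisely when the $d_i$ have no common factor.

A representation of $\Gamma$ consists of matrices $A_a:{\bf C}^{d_i}\to{\bf C}^{d_j}$ for the arrows $a:i\to j$. It is $\eta$-stable if $e\cdot\eta>0$ for the dimension vector $e$ of every proper non-zero subrepresentation. Given also matrices $B_a$ in the opposite direction, set
$$\mu_i(A,B)=\sum_{a:j\to i}A_aB_a-\sum_{a:i\to j}B_aA_a .$$

We use King's theorem [18] in the following form. For generic $\eta$, stable representations exist if and only if the equations $\mu_i(A,A^*)=\eta_i{\bf 1}$ have a solution. At a solution, the derivative of $\mu$ maps onto the tuples of Hermitian matrices with total trace zero. The solutions modulo $U(d)=\prod U(d_i)$ form the moduli space ${\cal M}_\eta(d)$. If non-empty, it is smooth and connected of complex dimension $g(d)$. It is projective when $\Gamma$ has no oriented cycles.

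We now remove the boundary by doubling. The twistor space [19] makes $(Q^4,J_\theta,\omega)$ part of a family which is holomorphic in $\theta$. Regard this as a family over the complex parameters $t=(u,\theta)$ near $0$. The union of the $\Sigma_u$ over real $t$ is a real-analytic, maximal totally real submanifold. Near it, Schwarz reflection gives an antiholomorphic involution $\sigma$.

Glue a neighbourhood of $\Delta$ to its complex conjugate by $\sigma$ along a neighbourhood of $\bigcup C_i$, and shrink the result. This gives a holomorphic family ${\cal X}$ of surfaces $X_t$, with an involution $\sigma$ covering $t\mapsto\bar t$. Since $\omega$ is real on $\Sigma_u$, it extends, and $\sigma^*\omega=\bar\omega$. For real $t$, the surface $X_t$ contains a neighbourhood of $\Delta$ in $(Q^4,J_\theta)$, and its fixed locus is the part of $\Sigma_u$ there.

The spheres $S_i=D_i\cup\sigma D_i$ form a nodal curve $S\subset X_0$, with one node for each arrow. We write $f^\dagger=\overline{f\circ\sigma}$, and call a function real if $f^\dagger=f$.

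**Lemma 1.** *Near $S_i$ there is a real holomorphic map $x=x_i$ to ${\bf P}^1$ which identifies $S_i$ with ${\bf P}^1$ and $D_i$ with the upper half plane, and which is finite at the nodes. There are real fibre coordinates $y=y_i$ for $x\ne\infty$ and $\tilde y$ near $x=\infty$, vanishing on $S_i$, such that*
$$\omega=dx\wedge dy,\qquad y=\frac{\lambda_i(t)}{x}+\frac{\tilde y}{x^2}.\tag{2}$$
*For real $t$,*
$$\lambda_i(t)=\frac{i}{2\pi}\int_{[S_i]}\omega=\frac1\pi\,{\rm Im}\big(e^{-i\theta}Z_i(u)\big).\tag{3}$$

*Proof.* The form $\omega$ identifies the normal bundle of $S_i$ in $X_0$ with $T^*S_i$. Thus $S_i$ is a $(-2)$-curve and can be contracted. Such a contraction extends to any small deformation of a neighbourhood [20]. The conormal bundle of $S_i$ in ${\cal X}$ is an extension of ${\cal O}(2)$ by a trivial bundle, so its symmetric powers have no $H^1$. By the theorem on formal functions, the sheaf of germs of holomorphic functions on ${\cal X}$ along $S_i$ has no $H^1$.

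Take a coordinate $\xi$ on $S_i$ with $D_i=\{|\xi|\le1\}$, and extend it to a Stein neighbourhood of $D_i$ in ${\cal X}$ [21]. Near $C_i$, the function $h=\log(\xi\xi^\dagger)$ is real and vanishes on $S_i$. By the vanishing of $H^1$ we can write $h=h_1+h_2$, with $h_1$ and $h_2$ holomorphic near $D_i$ and $\sigma D_i$ respectively, and zero on $S_i$. After replacing $h_1$ by $(h_1+h_2^\dagger)/2$, we have $h=h_1+h_1^\dagger$. Then $\xi'=\xi e^{-h_1}$ satisfies $\xi'\xi'^\dagger=1$, so it continues meromorphically to a neighbourhood of $S_i$. A Cayley transform gives $x$.

Over each of two discs covering ${\bf P}^1$, integrate $\omega$ along the fibres of $x$ and average with $\dagger$. This gives real functions $y,\tilde y$ vanishing on $S_i$, with $\omega=dx\wedge dy=d(-1/x)\wedge d\tilde y$. The difference $\tilde y-x^2y$ depends only on $x$ and $t$. Every term of its Laurent series except the linear one can be absorbed into $y$ or $\tilde y$, which gives (2).

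The class $[S_i]$ is represented by $y=\lambda_i/x$ for $|x|\ge1$ and $y=\lambda_i\bar x$ for $|x|\le1$. The integral of $\omega$ over this cycle is $-2\pi i\lambda_i$. By doubling it also equals $2i\,{\rm Im}\int_{[D_i]}\omega$, and (3) follows. ∎

**Lemma 2.** *Let $t$ be real and small, and let $Y\subset X_t$ be a compact curve near $S$ of class $\sum d_i[S_i]$, with multiplicities allowed. Then $\theta=\theta_d(u)$. If $\zeta(u)$ is generic, then $Y$ is reduced and irreducible, of arithmetic genus $g(d)$.*

*Proof.* The form $\omega$ vanishes on every curve, so $d\cdot\lambda(t)=0$, which means $\theta=\theta_d(u)$. An irreducible component has class $\sum e_i[S_i]$, where $e_i\geq 0$ is its degree over $S_i$ away from the nodes. We have $e\neq 0$, since no compact curve lies in a small neighbourhood of a node. Also $e\cdot\zeta(u)=0$, so $e=d$. Finally, adjunction gives the arithmetic genus $1+Y^2/2=g(d)$. ∎

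## 3 The gluing construction

Consider the node belonging to an arrow $a:i\to j$. There $y_i,y_j$ are coordinates on $X_t$. Let $p_{ai}(t)$ and $p_{aj}(t)$ be the values of $x_i$ and $x_j$ at $y_i=y_j=0$.

Let $z=z_{ai}$ be the function of $(y_j,t)$ which equals $x_i-p_{ai}$ on $\{y_i=0\}$. Define $w=z_{aj}$ as a function of $(y_i,t)$ in the same way. By (2),
$$y_i=c\,w+O(w^2),\qquad y_j=-c\,z+O(z^2),\tag{4}$$
where $c=c_a(t)$ is the value of $\omega(\partial_z,\partial_w)$ at $z=w=0$. The crossing is positive, so $c>0$ for real $t$.

Fix a small $r$, and then $\delta\ll r$. For small $t$, a neighbourhood of $S$ is covered by the sets
$$T_i=\{|y_i|<\delta,\ |x_i-p_{ai}|>r\text{ for all }a\text{ at }i\},$$
$$P_a=\{|z|<2r,\ |w|<2r,\ \min(|y_i|,|y_j|)<\delta\},$$
where $\tilde y$ replaces $y_i$ near $x_i=\infty$. The only overlaps are
$$O_{ai}=\{|y_i|<\delta,\ |x_i-p_{ai}|>r,\ |z_{ai}|<2r\}.$$
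The inner edge of $O_{ai}$ is defined by $x_i$ and the outer edge by $z_{ai}$. This choice avoids any loss of domain in the next lemma.

**Lemma 3.** *Bounded holomorphic functions $f_{ai}$ on the $O_{ai}$ can be written uniquely as*
$$f_{ai}=\phi_i(x_i)-\alpha_{ai}(z_{ai})+y_i\,\gamma_{ai}.$$
*Here $\phi_i$ is holomorphic outside the discs $|x-p_{ai}|\le r$ and vanishes at infinity, $\alpha_{ai}$ is holomorphic for $|z|<2r$, and $\gamma_{ai}$ is holomorphic on $O_{ai}$. All three are bounded by a constant times $\sup|f|$, uniformly in $t$.*

*Proof.* On $\{y_i=0\}$ the overlap is the annulus $r<|z|<2r$, with $z=x_i-p_{ai}$. So $\phi_i$ must be the sum over $a$ of the negative parts of the Laurent series. This also determines the $\alpha_{ai}$, and the Laurent projections are bounded.

The remainder vanishes on $\{y_i=0\}$. Every point of $O_{ai}$ lies on a full disc $|y_i|<\delta$ inside $O_{ai}$, on which either $x_i$ or $z_{ai}$ is constant. The Schwarz lemma therefore bounds the quotient by $y_i$. ∎

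Take small matrices $(A,B)$, and write $|A|$ for the norm of the pair. We look for a curve given on $T_i$ by $\det(y_i-\Phi_i(x_i))=0$ and on $P_a$ by $\det M_a=0$, where
$$M_a=\begin{pmatrix}y_i-\alpha_{ai}(z)&\sqrt c\,B_a\\ \sqrt c\,A_a&y_j-\alpha_{aj}(w)\end{pmatrix}.$$
The unknowns $\Phi_i$ and $\alpha_{ai}$ are $d_i\times d_i$ matrices of functions as in Lemma 3.

On $O_{ai}$ the lower right block is invertible, and its Schur complement is
$$L_{ai}=y_i-\alpha_{ai}-c\,B_a(y_j-\alpha_{aj})^{-1}A_a .$$
The two equations define the same curve there if
$$L_{ai}=(1+G_{ai})(y_i-\Phi_i)(1+G_{ai})\tag{5}$$
for a small matrix function $G_{ai}$. We impose the corresponding condition on $O_{aj}$, with $i,j$ and $A,B$ exchanged. Dropping some indices, (5) reads
$$\Phi-\alpha-2yG=c\,B(y_j-\alpha_{aj})^{-1}A+yG^2-G\Phi-\Phi G-G\Phi G .\tag{6}$$

By Lemma 3, the left-hand sides define an isomorphism of Banach spaces of bounded holomorphic functions. The right-hand sides are $O(|A|^2)$ when the unknowns vanish. Their Lipschitz constant tends to zero with $|A|$ and the size of the unknowns. The contraction principle thus gives a unique small solution, and it is $O(|A|^2)$.

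The iteration shows that the solution is holomorphic in $(A,B,t)$. By uniqueness it is $U(d)$-equivariant. Uniqueness also shows that, for real $t$ and $B=A^*$, each unknown $F$ satisfies $F\circ\sigma=F^*$.

The right-hand side of (6) is $cBA/y_j+O(|A|^4)$. Taking negative Laurent parts and using (4), we find
$$\Phi_i(x)=\sum_{a:j\to i}\frac{A_aB_a}{x-p_{ai}}-\sum_{a:i\to j}\frac{B_aA_a}{x-p_{ai}}+O(|A|^4).$$
Let $\kappa_i$ be the coefficient of $1/x$ in $\Phi_i$ at infinity. By (2), the matrix $x^2(y-\Phi_i)=\tilde y-(x^2\Phi_i-\lambda_ix)$ is holomorphic at infinity precisely when
$$\kappa_i(A,B,t)=\lambda_i(t){\bf 1},\qquad\text{where}\quad \kappa_i=\mu_i(A,B)+O(|A|^4).\tag{7}$$

When (7) holds, the local curves fit together. They stay within $O(|A|)$ of the loci $y_i=0$, and so do not reach the edge of the neighbourhood. They form a compact curve $Y\subset X_t$ of class $\sum d_i[S_i]$.

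**Lemma 4.** *Let $t$ be real and $\zeta(u)$ generic, and let $(A,A^*,t)$ be a small solution of (7). Then the normalization of $Y$ is the double of a two-brane with multiplicities $d$. This two-brane approaches $\Delta$ as $(A,t)\to0$.*

*Proof.* The curve $Y$ is $\sigma$-invariant, and it is reduced by Lemma 2. Shrink the cover by replacing $r$ with $5r/4$ in $T_i$, and $2r$ with $7r/4$ in $P_a$, so that Cauchy estimates apply. For a matrix, write ${\rm Im}\,F=(F-F^*)/2i$.

If a point of $Y\cap T_i$ has real $x_i$, then $y_i$ is an eigenvalue of a Hermitian matrix. The point is therefore fixed by $\sigma$.

On $P_a$ the function $\ell=y_i-y_j$ has the same property. Indeed, ${\rm Im}\,M_a$ is block diagonal, and
$$\|{\rm Im}\,\alpha_{ai}\|\le C|A|^2|{\rm Im}\,y_j|,\qquad \|{\rm Im}\,\alpha_{aj}\|\le C|A|^2|{\rm Im}\,y_i| .$$
If ${\rm Im}\,y_i={\rm Im}\,y_j\ne0$, then ${\rm Im}\,M_a$ is definite, so $M_a$ is invertible and the point is not on $Y$.

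On the part of $Y$ in an overlap with $T_i$, we have $|{\rm Im}\,y_i|\le\|{\rm Im}\,\Phi_i\|\le C|A|^2|{\rm Im}\,x_i|$. Also $\partial\ell/\partial x_i=c(1+O(r))$ by (4). Hence ${\rm Im}\,\ell$ and ${\rm Im}\,x_i$ have the same sign there. The same holds for $j$. The conditions ${\rm Im}\,x_i\ge0$ and ${\rm Im}\,\ell\ge0$ thus consistently define a half $Y^+$, which is close to $\Delta$.

Suppose one of these functions is real at a point of the normalization $\tilde Y$. It is then real on an arc through that point, and the general point of the arc is a smooth fixed point of $Y$. So the original point is fixed by the lift of $\sigma$. The preimage of $Y^+$ is therefore bounded exactly by the fixed circles of $\tilde Y$, and it is the required two-brane. ∎

To control the singularities of $Y$, we keep track of a sheaf on it. By (5), the cokernels of the $M_a$ and of the $y_i-\Phi_i$ (multiplied by $x^2$ near infinity) glue to a sheaf $E$ supported on $Y$. These matrices are injective on each $X_t$, so $E$ is flat over the space of solutions of (7). At $(A,B,t)=0$ it equals $\bigoplus_i{\cal O}_{S_i}^{\oplus d_i}$. If $Y$ is reduced and irreducible, then $E$ is torsion-free of rank one on $Y$.

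**Lemma 5.** *Fix a small $t$. A complex manifold of small solutions $(A,B)$ of (7), along which $E$ is constant up to isomorphism, has dimension at most $\sum d_i^2-1$.*

*Proof.* Sections of $E$ over $T_i$ are holomorphic ${\bf C}^{d_i}$-valued functions $\psi_i(x_i)$. Over $P_a$, consider sections represented by pairs $(\chi_{ai}(z),\chi_{aj}(w))$. They match on $O_{ai}$ if, for some $\xi_{ai}$,
$$\chi_{ai}-\sqrt c\,B_a(y_j-\alpha_{aj})^{-1}\chi_{aj}-(1+G_{ai})\psi_i=L_{ai}\xi_{ai},$$
and similarly on $O_{aj}$.

Prescribe the values $\psi_i(\infty)$. At $A=B=0$ this is the linear problem of Lemma 3. It therefore has a unique bounded solution for all small $(A,B)$, holomorphic in the parameters, whether or not (7) holds. Write the solution as $\psi_i(x)=\sum_jV_{ij}(x)\psi_j(\infty)$. Expansion gives $V_{ii}=1+O(|A|^2)$ and, for $i\ne j$,
$$W_{ij}(x):=V_{ii}^{-1}V_{ij}=\sum_{a:i\to j}\frac{B_a}{\sqrt{c_a}\,(x-p_{ai})}-\sum_{a:j\to i}\frac{A_a}{\sqrt{c_a}\,(x-p_{ai})}+O(|A|^2).$$
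The $p_{ai}$ are distinct. Hence the values of the $W_{ij}$ at finitely many points embed a neighbourhood of $(A,B)=0$ into a vector space.

When (7) holds, semicontinuity gives $h^0(E)\le\sum d_i$, so we have found all sections of $E$. An isomorphism $E\to E'$ acts over $T_i$ by an invertible matrix $h_i(x)$. It follows that $V'_{ij}(x)h_j(\infty)=h_i(x)V_{ij}(x)$, and hence
$$W'_{ij}=h_i(\infty)\,W_{ij}\,h_j(\infty)^{-1}.$$
Our manifold thus embeds in one orbit of $\prod GL(d_i)$, on which the scalars act trivially. ∎

## 4 The BPS-saturated spectrum near the wall

**Theorem.** *Suppose that $\Gamma$ has no oriented cycles. Fix $d$, and a closed cone ${\cal C}\subset\{d\cdot\eta=0\}$ whose non-zero elements are generic. There is a neighbourhood $N$ of $\Delta$ such that the following holds for all sufficiently small $u$ with $0\ne\zeta(u)\in{\cal C}$.*

*a) $N$ contains a two-brane with multiplicities $d$ if and only if $\Gamma$ has a $\zeta(u)$-stable representation of dimension $d$.*

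*b) Every such two-brane $D$ is connected, and $b_1(D)\le g(d)$.*

*c) When they exist, there is a family of them parametrized by a manifold diffeomorphic to ${\cal M}_{\zeta(u)}(d)$. On an open dense subset, its members are embedded, meet $\Sigma_u$ only along their boundaries, and satisfy*
$$b_1(D)=g(d)=\dim_{\bf C}{\cal M}_{\zeta(u)}(d).$$

**The bound.** A two-brane near $\Delta$ extends by reflection to a map from its double $\hat D$ to $X_t$, of class $\sum d_i[S_i]$. By Lemma 2, the image cycle $Y$ is reduced and irreducible. So $\hat D$ is connected and is the normalization of $Y$. Its genus is $b_1(D)$, which proves b).

Equality holds exactly when $Y$ is smooth. In that case $D$ is embedded and meets $\Sigma_u$ only along $\partial D$.

**Existence.** Suppose stable representations exist. Put $\rho=|\zeta(u)|/\pi$ and $\eta=\zeta(u)/|\zeta(u)|$. We treat the phase as an unknown, and set
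$$A=\sqrt\rho\,\hat A,\qquad B=A^*,\qquad\theta=\theta_d(u)+\rho\vartheta .$$
By (3), equation (7) becomes the Hermitian equation
$$\mu_i(\hat A,\hat A^*)+\frac{Z_i(0)}\pi\,\vartheta\,{\bf 1}-\eta_i{\bf 1}=o(1).\tag{8}$$
The error tends to zero with $u$, in $C^1$ on compact sets of $(\hat A,\vartheta)$.

Without the error, the total trace forces $\vartheta=0$, because all $Z_i(0)>0$. The solution set is then King's, and it is compact. It is cut out transversally: variations of $\hat A$ give all directions of total trace zero, and $\vartheta$ gives the remaining one.

By the implicit function theorem, (8) has a nearby manifold of solutions, $U(d)$-equivariantly diffeomorphic to the unperturbed one. This is uniform in $\eta$, which ranges over a compact set. Lemma 2 shows that $\theta=\theta_d(u)$ on these solutions. Lemma 4 then gives the family in c), inside any prescribed $N$ once $u$ is small.

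**Smoothness.** Keep $u$ fixed and write $g=g(d)$. Let ${\cal N}$ be the set of complex solutions $(A,B,\theta)$ of (7) near the real ones just found. By transversality it is a complex manifold, with
$$\dim{\cal N}=2\sum_{a:i\to j}d_id_j+1-\sum d_i^2=2g+\sum d_i^2-1 .$$
The real solutions form a maximal totally real submanifold. Since $\theta$ is constant on them, it is constant on ${\cal N}$. By Lemma 2, all the curves $Y$ are reduced and irreducible, of arithmetic genus $g$.

The points where $Y$ is singular form an analytic subset of ${\cal N}$. If this subset has no interior, it meets the real solutions in a nowhere dense set, and c) follows.

Suppose it has interior. On a smaller open set, the curves have constant geometric genus $g'<g$ and can be normalized simultaneously. Contracting $\omega$ with a first-order deformation gives a holomorphic one-form on $\tilde Y$. This form vanishes only if $Y$ does not move to first order. Hence $Y$ is constant along some submanifold of codimension at most $g'$.

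Along that submanifold, $E$ defines a holomorphic map to the compactified Jacobian of $Y$. For a reduced irreducible curve on a smooth surface, this space has dimension equal to the arithmetic genus [22]. So $E$ is constant along a submanifold of dimension at least
$$\dim{\cal N}-g'-g\ \ge\ \sum d_i^2 ,$$
which contradicts Lemma 5.

**Necessity.** The existence of stable representations depends only on the signs of the $e\cdot\eta$, which are locally constant on ${\cal C}\setminus0$. It therefore suffices to consider two-branes $D_\nu$ with multiplicities $d$, lying in neighbourhoods which shrink to $\Delta$, with $u_\nu\to0$ and $\zeta(u_\nu)/|\zeta(u_\nu)|\to\eta\in{\cal C}$. We must produce an $\eta$-stable representation.

Let $Y_\nu\subset X_{t_\nu}$ be the doubled curves. Outside arbitrarily small fixed discs around the nodes, $Y_\nu$ is eventually a $d_i$-sheeted branched cover of the $x_i$-line.

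Over the lower half of this region, the projection of $D_\nu$ is proper and has no boundary points. Its degree is zero there, since $D_\nu$ is close to $\Delta$. By the open mapping theorem, the points of $D_\nu$ with real $x_i$ are boundary points. Thus *all sheets of $Y_\nu$ are real over real $x_i$*.

Let $\rho_\nu>0$ be the maximum of $|\lambda(t_\nu)|$ and of the values of $|y_i|$ on $Y_\nu$ over all the circles $|x_i-p_{ai}|=r$. The maximum principle on $Y_\nu$ gives three bounds:

- $y_i=O(\rho_\nu)$ outside the circles;
- $\tilde y=O(\rho_\nu)$ near infinity, by (2);
- $y_iy_j=O(\rho_\nu)$ on the piece inside the circles at each node.

Pass to a subsequence with $\lambda(t_\nu)/\rho_\nu\to\hat\lambda$. By Montel's theorem, we may also assume that the monic polynomials whose roots are the values of $y_i/\rho_\nu$ converge, away from the nodes, to polynomials $f_i(x,y)$ in $y$. The roots of $f_i$ are real for real $x$. They are $O(|x-p_{ai}|^{-1})$ at the nodes and $\hat\lambda_i/x+O(x^{-2})$ at infinity.

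Multiply the roots by $\Pi(x)=\prod_a(x-p_{ai})$. They become the roots of a monic polynomial over ${\bf R}[x]$ which is real-rooted for every real $x$. Hanselka's theorem [17] says that any such polynomial is the characteristic polynomial of a symmetric matrix $H(x)$ over ${\bf R}[x]$.

For real $x$, the norm of $H(x)$ is the largest modulus of a root, so $\deg H<\deg\Pi$. Partial fractions now give real symmetric matrices $R_{ai}$ with
$$f_i(x,y)=\det\Big(y-\sum_a\frac{R_{ai}}{x-p_{ai}}\Big),\qquad\sum_aR_{ai}=\hat\lambda_i{\bf 1}.\tag{9}$$
The second equation holds because the sum is symmetric and has $\hat\lambda_i$ as its only eigenvalue.

We claim that, *for $a:i\to j$, the non-zero eigenvalues of $-R_{ai}$ and $R_{aj}$ agree with multiplicity and are positive.*

Consider $\tau=y_iy_j/\rho_\nu$ on the part of $Y_\nu$ in the bidisc $|y_i|,|y_j|\le r'$. Let $\nu\to\infty$ and then $r'\to0$. By (4) and (9), the values of $\tau$ over $|y_j|=r'$ approach the eigenvalues of $-cR_{ai}$. Its values over $|y_i|=r'$ approach those of $cR_{aj}$. For suitable $r'$ and $\nu$, the boundary values therefore lie in small disjoint discs around these eigenvalues. By the open mapping theorem, $\tau$ maps each connected component into one of the discs.

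Let $Y'$ be the part belonging to an eigenvalue $\tau_0\ne0$. Let $m_i$ and $m_j$ be the multiplicities of $\tau_0$ on the two sides. The function $y_j$ has no zeros on $Y'$. It winds $m_i$ times along $|y_j|=r'$. Along $|y_i|=r'$ it winds $-m_j$ times, since $y_j=\rho_\nu\tau/y_i$. The argument principle gives $m_i=m_j$.

For the sign, let $D'$ be the part of $D_\nu$ in $Y'$, and let $I$ be the half-open segment $[0,-ir')$. By (4), the points of $Y'$ with $y_j$ near $-ir'$ are close to the interior of $D_i$. They thus belong to $D'$, so $y_j(D')$ meets $I$.

Suppose $\tau_0<0$. Then no part of the boundary of $D'$ maps to $I$:

- on $\Sigma_{u_\nu}$, the function $y_j$ is real and non-zero;
- the circle $|y_j|=r'$ is disjoint from $I$;
- on $|y_i|=r'$, closeness to $D_j$ puts $\arg y_i$ close to $[0,\pi]$, so the argument of $y_j=\rho_\nu\tau/y_i$ is also close to $[0,\pi]$.

Hence $y_j(D')\cap I$ is non-empty, open and closed in $I$. It then contains $0$, which is impossible. This proves the claim.

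By the singular value decomposition there are matrices $A_a$ with $A_a^*A_a=-R_{ai}$ and $A_aA_a^*=R_{aj}$. Equation (9) becomes $\mu_i(A,A^*)=\hat\lambda_i{\bf 1}$.

If $\hat\lambda=0$, the arrows leaving a source vanish, and by induction $A=0$ since $\Gamma$ is acyclic. All roots of the $f_i$ then vanish too, contrary to the definition of $\rho_\nu$. So $\hat\lambda$ is a positive multiple of $\eta$, and King's theorem gives an $\eta$-stable representation. This completes the proof of the theorem. ∎

The most basic case is that of two discs whose boundaries cross $k$ times, all positively, so that $[C_1]\cdot[C_2]=k$. Take coprime $d_1,d_2\geq1$. The quiver has a stable representation exactly when $\zeta_2>0$ and $d_1^2+d_2^2-kd_1d_2\le1$ [18,23]. We obtain:

**Corollary.** *Near $u=0$ and off the wall, a two-brane with multiplicities $(d_1,d_2)$ exists near $D_1\cup D_2$ if and only if*
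$${\rm Im}(\bar Z_1Z_2)>0\qquad\text{and}\qquad g=1+kd_1d_2-d_1^2-d_2^2\ge0 .$$
*It can then be chosen embedded, with $b_1(D)=g$.*

For $d=(1,1)$, the bound state exists on exactly one side of the wall whenever $k\ge1$, and on neither side when $k=0$. For such discs, mutual non-locality is thus both necessary and sufficient. The values $k=1$ and $k=2$ give the disc and the cylinder of [3,4]. For $k=2$ there are also discs with $d_2=d_1\pm1$, as in the dyon tower of the $SU(2)$ theory. For $k=3$, the multiplicities $(1,1)$ and $(2,3)$ give $b_1=2$ and $b_1=6$.

In general, $g(d)=0$ means that ${\cal M}$ is a point and $D$ is a disc. If $g(d)=1$, then ${\cal M}$ is a unirational curve, hence ${\bf P}^1$, and the generic $D$ is a cylinder. In quiver quantum mechanics [6], the multiplet is a half-hypermultiplet tensored with $H^*({\cal M})$, on which rotations act by the Lefschetz $SU(2)$. Granting this physical rule, which we do not derive, the highest spin is
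$$j_{\max}=\tfrac12\big(b_1(D)+1\big)$$
for the generic member $D$ of the family. The first two cases are the hypermultiplet and the vectormultiplet.

We finally show that higher topologies really occur. Take flat ${\bf C}^2$ with $\Omega=dv\wedge ds$, and the five-brane
$$F=v^6+s^8-s+i\epsilon\,vs^2=0,\tag{10}$$
with $\epsilon$ real and small. This curve is smooth. It is preserved, together with $K$ and $\Omega$, by the rotation $(v,s)\mapsto(qv,q^{-1}s)$, where $q=e^{2\pi i/7}$.

At $\epsilon=0$, the real region $v^6+s^8\le s$ is a two-brane disc $D_1$ of phase $0$. Let $D_2,D_3,D_4$ be its successive rotations. They meet only at the origin, where their boundaries have the directions $1,q,q^2,q^3$ in the $v$-plane. Thus $C_i$ crosses $C_j$ once, positively, whenever $i<j$.

The disc $D_1$ persists for small $\epsilon$: apply Lemma 1 to $D_1$ alone, and take half of the curve $y=0$ at $\lambda_1=0$. Its phase remains $0$, because the symmetry $(v,s)\mapsto(-\bar v,\bar s)$ makes $Z_1$ real. Its rotations then also have phase $0$. Condition i) and transversality persist, so it remains to remove the common point.

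The functions $z={\rm Re}\,v+i\,{\rm Re}\,s$ and $w={\rm Im}\,v-i\,{\rm Im}\,s$ are $J_0$-holomorphic coordinates. The deformed disc lies on a graph $w=\epsilon h(z)+O(\epsilon^2)$. To first order, ${\rm Im}\,F=0$ says that ${\rm Re}\big((F_v+iF_s)h\big)=-vs^2$ on the undeformed boundary. Equivalently,
$${\rm Im}(h\,dz)=-\frac{vs^2}{|\nabla F|}\,|dz| .$$
Let $\xi$ map the undeformed disc conformally to the upper half plane, with $\xi(0)=0$ and $\xi(i)=\infty$. On the boundary, $\xi$ has the sign of $v$, so ${\rm Im}\oint h\,dz/\xi<0$ if $h(0)=0$. But the integrand would then be holomorphic, and the integral would vanish. Hence $h(0)\ne0$, and $C_1$ misses the origin for small $\epsilon\ne0$.

A triple point would now give three distinct points of $C_1$ near the origin with the same $|v|$. This is impossible, because $|v|^2$ is strictly convex along $C_1$ there. So conditions i) and ii) hold, and $\Gamma$ has four vertices with one arrow $i\to j$ for each $i<j$.

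Fix such an $\epsilon$. The intersection matrix of the $C_i$ has Pfaffian $1$, so their homology classes are independent. Adding a polynomial $P$ to $F$ changes $Z_i$ to first order by $\pm\oint_{C_i}P\,dv/F_s$. These forms span the first cohomology of the smooth affine curve. Four suitable polynomials therefore give a family in which $Z_1,\dots,Z_4$ are local coordinates, and every direction of $\zeta$ is realized.

Take $d=(k,k,k,k+1)$ with $k\ge2$. This vector is primitive and satisfies $2d_i\le\sum_{j\ne i}d_j$, and $g(d)>1$. By Kac's theorem on the fundamental region [23], the general representation has only scalar endomorphisms. It is then stable for some $\eta$ [18], which we can perturb to be generic. For every $k\geq 2$, the theorem thus gives an open set of moduli with embedded two-branes satisfying
$$b_1(D)=2k^2+k .$$
The same holds in flat ${\bf R}^3\times S^1$: replace $s$ by $(e^{\beta s}-1)/\beta$ for small $\beta>0$, and use the four moduli to realign the phases. Discs and cylinders therefore do not exhaust the topologies at generic moduli, contrary to the expectation in [3,4].

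The theorem is local. It concerns two-branes near $\Delta$, and the allowed size of $u$ depends on $d$ and ${\cal C}$. It does not cover non-primitive $d$ or quivers with oriented cycles, and we have not shown that every two-brane in $N$ belongs to the family in c).
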